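\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n}_{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Critical order equations with arbitrary nonlinearities]{Sharp Liouville type theorems for critical order H\'enon-Hardy type equations on a half space with arbitrary nonnegative nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of the critical order equation
\[
(-\Delta)^{\frac n2}u=|x|^{a}f(u)\quad\text{in }\Rp
\]
with Navier boundary conditions, where $n$ is even and $a>-n$. Dai and Qin proved a Liouville theorem for $f(u)=u^p$, $p>1$ and $a\geq0$. Here $f$ is any continuous nonnegative function. It need not be monotone, Lipschitz or positive. For $n\geq4$, we prove the Liouville theorem under a single Keller-Osserman condition on the primitive of $f$, and show that this condition is also necessary if $4\mid n$, $a=0$ and $f$ is nondecreasing. For all $n\equiv2\pmod4$ and all $a>-n$, we determine exactly the nonlinearities for which the Liouville theorem holds. We do the same for the associated integral equation in all even dimensions $n\geq4$. In particular, if $n\geq4$ and $a\geq3-n$, no $f\not\equiv0$ admits a nontrivial super poly-harmonic solution.
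\end{abstract}
\maketitle
{\small {\bf Keywords:} Critical order; H\'enon-Hardy type equations; Liouville theorems; Navier problems; non-monotone nonlinearities; Keller-Osserman condition.}

\section{Introduction}

\subsection{Liouville theorems on a half space}

The subject of this paper is the Navier problem
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{\frac n2}u=|x|^{a}f(u),\quad u\geq0 &\text{in }\Rp,\\
u=-\Delta u=\cdots=(-\Delta)^{\frac n2-1}u=0 &\text{on }\partial\Rp,
\end{cases}
\end{equation}
where $\Rp=\{(x',x_n)\in\R^n\,|\,x_n>0\}$. Our standing assumptions are
\begin{equation}\label{standing}
n\geq2\text{ is even},\quad a>-n,\quad f\in C([0,\infty)),\quad f\geq0,\quad f\not\equiv0.
\end{equation}
The order of \eqref{PDE} equals the dimension and is called critical. For such equations with $f(u)=u^p$ in the whole space, see Chen, Dai and Qin \cite{CDQ} and Ng\^o and Ye \cite{NY}. On the half space, Chen, Fang and Li \cite{CFL} treated Navier problems of order less than $n$, and Dai and Qin settled the critical order as follows.

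\begin{thm}[\cite{DQ}]\label{DQthm}
If $a\geq0$ and $f(u)=u^p$ with $p>1$, then zero is the only solution of \eqref{PDE} in $C^n(\Rp)\cap C^{n-2}(\overline{\Rp})$.
\end{thm}

Their proof shows that solutions are super poly-harmonic, passes to an integral equation, and then applies the method of scaling spheres \cite{DQ0}. The extensions in \cite{DQ} and in the later work \cite{DQ2}, which also considers $a>-n$ and other domains, assume that the nonlinearity is nondecreasing in $u$, satisfies a local Lipschitz condition and is bounded below by a power. For $n=2$ and $a=0$, Farina and Sciunzi \cite[Theorem 1.6]{FS} proved the Liouville theorem for all nondecreasing locally Lipschitz $f$ as in \eqref{standing}. For bounded solutions of second order equations in all dimensions, see Qian, Wang and Wei \cite{QWW}.

We remove these three structural assumptions and ask for which $f$ the Liouville theorem is true. Since $f$ is only continuous, we use the following notion of solution.

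\begin{defn}\label{def}
A solution of \eqref{PDE} is a nonnegative $u\in C(\overline{\Rp})$ which vanishes on $\partial\Rp$ and whose odd extension in $x_n$, still called $u$, satisfies
\[
(-\Delta)^{\frac n2}u=\operatorname{sgn}(x_n)|x|^af(|u|)\quad\text{in }\mathcal D'(\R^n).
\]
It is nontrivial if $u\not\equiv0$. Nothing is assumed at infinity.
\end{defn}

\begin{rem}
Every classical solution in $C^n(\Rp)\cap C^{n-2}(\overline{\Rp}\setminus\{0\})\cap C(\overline{\Rp})$ is a solution. Indeed, Schwarz reflection applied to each $(-\Delta)^iu$ gives the equation in $\R^n\setminus\{0\}$, and cutting off a test function in $B_\eps$ causes an error $O(\eps^{-n}\int_{B_{2\eps}}|u|)=o(1)$. Conversely, if $a\geq0$ and $f$ is locally H\"older continuous, then solutions belong to $C^n(\Rp)\cap C^{n-1}(\overline{\Rp})$ by elliptic regularity and satisfy \eqref{PDE} pointwise.
\end{rem}

Put $F(s)=\int_0^sf$. Our first result is the following.

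\begin{thm}\label{thmK}
Assume $n\geq4$. If
\begin{equation}\label{K}
\int^{\infty}\left(\frac{s^2}{F(s)}\right)^{\frac1n}\frac{ds}{s}<\infty,
\end{equation}
then \eqref{PDE} has no nontrivial solution. Conversely, if $4\mid n$, $a=0$, $f$ is nondecreasing and \eqref{K} fails, then \eqref{PDE} has a positive solution.
\end{thm}

\begin{rem}
Condition \eqref{K} holds for $u^p$ and $u^p\sin^2u$ with $p>1$, for $e^u$, and for $u\ln^q(1+u)$ with $q>n$. It allows $f$ to vanish on arbitrarily long intervals. Conditions of this Keller-Osserman type are known for higher order ODEs \cite{KK}, and for differential inequalities in $\R^n$ with monotone convex nonlinearities \cite{KS}.
\end{rem}

When $\frac n2$ is odd, we answer the question completely.

\begin{thm}\label{thmodd}
Assume $n\geq6$ and $n\equiv2\pmod4$. Then \eqref{PDE} has a nontrivial solution if and only if
\[
a<2n-3\qquad\text{and}\qquad\int_1^\infty s^{\frac{n+a}{n-1}-2}f(s)\,ds<\infty.
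\]
\end{thm}

In the plane the criterion takes a different form. Put $\mathcal F(s)=\int_s^\infty f\in[0,\infty]$.

\begin{thm}\label{thm2}
Assume $n=2$. Then \eqref{PDE} has a nontrivial solution if and only if at least one of the following holds:
\begin{itemize}
\item[(i)] $f(s_0)=0<F(s_0)$ for some $s_0>0$;
\item[(ii)] $a\leq0$ and $\int_1^\infty s^af(s)\,ds<\infty$;
\item[(iii)] $a>0$ and $\int_1^\infty r^{-2}\int_0^r\min\{1,r^a\mathcal F(s)\}\,ds\,dr<\infty$.
\end{itemize}
\end{thm}

\begin{rem}
By Fubini's theorem and the monotonicity of $\mathcal F$, (iii) means $\int_1^\infty s^af(s)ds<\infty$ if $0<a<1$, and $\int_1^\infty\mathcal F^{1/a}<\infty$ if $a>1$. For $f(u)=u^p$ with $p>0$ and any $n\equiv2\pmod 4$, Theorems \ref{thmodd} and \ref{thm2} say that the Liouville theorem holds exactly when $(n-1)p+a+1\geq0$.
\end{rem}

\subsection{The integral equation}

Let $\kappa\ln\frac1{|x|}$, $\kappa>0$, be the fundamental solution of $(-\Delta)^{\frac n2}$, let $\bar x=(x',-x_n)$, and let $G(x,y)=\kappa\ln\frac{|\bar x-y|}{|x-y|}$. Consider nonnegative $u\in C(\overline{\Rp})$ satisfying
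\begin{equation}\label{IE}
u(x)=\ell x_n+\int_{\Rp}G(x,y)|y|^af(u(y))\,dy,\qquad x\in\overline{\Rp},
\end{equation}
for some $\ell\geq0$. Every superharmonic solution of \eqref{PDE}, in particular every super poly-harmonic one, is of this form (Proposition \ref{equiv}). For a ball $B$, we write
\[
N(B)=\frac1{|B|}\int_B|u|,\qquad N(R)=N(B_R),\qquad B_R=B_R(0).
\]

\begin{thm}\label{thmIE}
Assume $n\geq4$.
\begin{itemize}
\item[(i)] Equation \eqref{IE} has a nontrivial solution for some $\ell\geq0$ if and only if $a<3-n$ and $\int_1^\infty s^{n+a-2}f(s)\,ds<\infty$.
\item[(ii)] Problem \eqref{PDE} has no nontrivial solution with $N(R)=o(R^{\frac{n+a}3})$ as $R\to\infty$.
\end{itemize}
\end{thm}

Thus, for $n\geq4$ and in the range $a\geq0$ of Theorem \ref{DQthm}, the Liouville theorem for the integral equation needs no assumption on $f$ beyond \eqref{standing}.

\begin{rem}
For $4\mid n$, we do not have a necessary and sufficient condition for unrestricted solutions of \eqref{PDE} when $a\neq0$ or $f$ is not monotone. Condition \eqref{K} is not the answer for all $a$ (Remark \ref{res}), although for $f(u)=u^p$ the assumption $p>1$ cannot be relaxed to $p\geq1$ for any $a$ (Remark \ref{lin}). The number $-n$ in \eqref{standing} cannot be lowered (Remark \ref{hom}).
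\end{rem}

\subsection{The method}

Without monotonicity we cannot compare $u$ with its reflections, so we study $F(u)$ instead. A Pohozaev identity in potential form shows that averages of $F(u)$ vary slowly from ball to ball. Localized identities of this kind are used in the recent proofs of the Lane-Emden conjecture and its extensions \cite{O,Le,M}. To pass from averages to typical values we use the idea of Allard's strong constancy lemma \cite{A}. These tools are combined with a monotonicity formula, a boundary layer estimate and, for $n\geq4$, an estimate along vertical lines. The test function arguments are in the tradition of \cite{MP,CDM}, and the selection of balls in Section 5 is in the spirit of the doubling lemma of \cite{PQS}.

Section 2 contains the local estimates, and Section 3 relates \eqref{PDE} to \eqref{IE}. Section 4 treats solutions for which $N(R)$ is bounded. Theorem \ref{thmK} is proved in Section 5. The nonexistence and existence parts of the other theorems are proved in Sections 6 and 7, respectively.

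From now on,
\[
b=n+a>0,\qquad d\mu=|y|^af(u)\,dy\ \text{ on }\Rp,\qquad B_R^+=B_R\cap\Rp,
\]
\[
F_1(s)=\int_0^stf(t)\,dt,\qquad \nu(R)=\frac1R\int_{B_{2R}^+}y_n\,d\mu .
\]
Positive constants $c,C$ may change at each occurrence. In Section 2 they depend only on $n$, $a$ and the indicated parameters. Afterwards they may also depend on $f$ and on the given solution.

\section{Local estimates}

Since $|\bar x-y|^2=|x-y|^2+4x_ny_n$, we have for $x,y\in\Rp$
\begin{gather}
\frac{2\kappa x_ny_n}{|\bar x-y|^2}\leq G(x,y)\leq2\kappa\min\left\{\frac{x_ny_n}{|x-y|^2},\frac{y_n}{|x-y|}\right\},\label{G1}\\
|\nabla_xG(x,y)|=\frac{2\kappa y_n}{|x-y||\bar x-y|}\leq2\kappa\min\left\{\frac{y_n}{|x-y|^2},\frac1{|x-y|}\right\}.\label{G2}
\end{gather}
Solutions belong to $W^{n,q}_{loc}(\R^n\setminus\{0\})$ for all $q<\infty$, hence to $C^1(\R^n\setminus\{0\})$. If $u$ is a solution, then $u_R(x)=u(Rx)$ is a solution with $f$ replaced by $R^bf$.

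\begin{lem}\label{local}
Let $v,\sigma\in L^1(B_2)$ satisfy $(-\Delta)^{\frac n2}v=\sigma$ in $B_2$.
\begin{itemize}
\item[(i)] If $\sigma\geq0$ and $A=\int_{B_2}|v|$, then $\int_{B_{3/2}}\sigma\leq CA$ and
\[
v(x)=\kappa\int_{B_{3/2}}\ln\frac1{|x-y|}\,\sigma(y)\,dy+h(x),\qquad\|h\|_{C^1(B_1)}\leq CA.
\]
\item[(ii)] If $v,\sigma$ are odd in $x_n$, $\sigma\geq0$ in $B_2^+$ and $A=\int_{B_2}|x_nv|$, then $\int_{B^+_{3/2}}y_n\sigma\leq CA$ and
\[
v(x)=\int_{B^+_{3/2}}G(x,y)\sigma(y)\,dy+h(x),\qquad\|h\|_{C^1(B_1)}\leq CA.
\]
\end{itemize}
In both cases $\|v\|_{L^{3/2}(B_1)}\leq CA$.
\end{lem}

\begin{proof}
Take a radial $0\leq\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. Test the equation with $\chi$ in (i) and with $x_n\chi$ in (ii). Since $|\Delta^{\frac n2}(x_n\chi)|\leq C|x_n|$, the bounds on $\sigma$ follow. By Minkowski's inequality and \eqref{G1}, both potentials have norm at most $CA$ in $L^{3/2}(B_2)$.

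The remainder $h$ satisfies $\Delta^{\frac n2}h=0$ in $B_{3/2}$. Cutting off the fundamental solution, we find $k\in C_c^\infty(B_{1/4})$ such that $h=k*h$ in $B_1$. This bounds $h$ in case (i). In case (ii) $h$ is odd, so
\[
h(x)=\int_{B^+_{3/2}}\big(k(x-y)-k(x-\bar y)\big)h(y)\,dy,
\]
and this kernel and its $x$-gradient are $O(y_n)$.
\end{proof}

After scaling, Lemma \ref{local} gives for every solution
\begin{gather}
\nu(R)\leq CN(4R),\qquad N(R)\leq CR^{-n-1}\int_{B_{2R}^+}x_nu,\label{nu}\\
\frac1{|B_r|}\int_{B_r(z)}|u|^{\frac32}\leq CN(B_{2r}(z))^{\frac32}\qquad\text{if }z_n=0\text{ or }z_n\geq2r.\label{RH}
\end{gather}
We shall combine \eqref{RH} with the following consequence of H\"older's inequality. If $N(B)\geq\lambda>0$ and $\int_B|u|^{3/2}\leq\Lambda\lambda^{3/2}|B|$, then
\begin{equation}\label{PZ}
\left|\{x\in B\,|\,|u(x)|\geq\lambda/2\}\right|\geq|B|/(8\Lambda^2).
\end{equation}

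Fix a radial $0\leq\vartheta\in C_c^\infty(B_1)$ with $\int\vartheta=1$ and $\vartheta>0$ on $\overline{B_{1/2}}$. For $z_n\geq4r>0$ define
\[
g(z,r)=\int F(u(z+rx))\vartheta(x)\,dx,\qquad D(z,r)=\frac{\mu(B_{3r/2}(z))\,N(B_{2r}(z))}{|z|^ar^n}.
\]
By Lemma \ref{local}(i),
\begin{equation}\label{D}
D(z,r)\leq C|z|^{-a}r^{-n}N(B_{2r}(z))^2.
\end{equation}

\begin{lem}\label{const}
For every solution, $z_n\geq4r$ and $\lambda>0$,
\begin{gather}
|\nabla_zg(z,r)|+|\partial_rg(z,r)|\leq Cr^{-1}D(z,r),\label{dg}\\
\left|\{x\in B_{r/2}(z)\,|\,|F(u(x))-g(z,r)|>\lambda\}\right|\leq C\lambda^{-1}r^nD(z,r).\label{weak}
\end{gather}
\end{lem}

\begin{proof}
Let $v(x)=u(z+rx)$, $\sigma=r^n|z+rx|^af(v)$, $\Phi=F(v)$ and $D=D(z,r)$. Given $Y\in C_c^1(B_1;\R^n)$, put $X=r^{-n}|z+rx|^{-a}Y$, so that $\|X\|_{C^1}\leq Cr^{-n}|z|^{-a}\|\nabla Y\|_\infty$. By Lemma \ref{local}(i) and symmetrization,
\begin{align*}
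-\int\Phi\dv Y&=\int\sigma X\cdot\nabla v\\
&=\int\sigma X\cdot\nabla h-\frac\kappa2\iint_{B_{3/2}^2}\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\sigma(x)\sigma(y).
\end{align*}
Hence
\begin{equation}\label{div}
\left|\int\Phi\dv Y\right|\leq CD\|\nabla Y\|_\infty.
\end{equation}
The choices $Y=\vartheta e_i$ and $Y=\vartheta x$ give \eqref{dg}. Write $\vartheta_s=s^{-n}\vartheta(\cdot/s)$. For $x\in B_{1/2}$ and $0\leq t\leq1$, translates and dilates of the same fields bound the $t$-derivative of $\Phi*\vartheta_{1-t/2}(tx)$ by $CD$. Thus
\begin{equation}\label{near}
|\Phi*\vartheta_{1/2}-g(z,r)|\leq CD\quad\text{in }B_{1/2}.
\end{equation}

By \eqref{div} and the Hahn-Banach and Riesz theorems, there are measures $T_{ij}$ on $B_1$ of total variation at most $CD$ such that $\int\Phi\dv Y=\sum\int\partial_jY_i\,dT_{ij}$. Let $\Gamma$ be the fundamental solution of $\Delta$ and $0<\eps<\frac12$. By Newton's theorem, $W=\Gamma*(\vartheta_\eps-\vartheta_{1/2})\in C_c^\infty(B_{1/2})$. Taking $Y(y)=\nabla_y[W(x-y)]$, we get
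\[
\Phi*\vartheta_\eps-\Phi*\vartheta_{1/2}=\sum_{i,j}\partial_{ij}\Gamma*\big(T_{ij}*(\vartheta_\eps-\vartheta_{1/2})\big)\quad\text{in }B_{1/2}.
\]
The Calder\'on-Zygmund theorem \cite[Chapter II]{S} states that $|\{|\partial_{ij}\Gamma*\varphi|>\lambda\}|\leq C\lambda^{-1}\|\varphi\|_{L^1}$. Applying it, letting $\eps\to0$ and using \eqref{near}, we obtain \eqref{weak}.
\end{proof}

The next lemma is what distinguishes $n\geq4$ from $n=2$.

\begin{lem}\label{lines}
Let $n\geq4$, let $u$ be a solution and let $\eps,R>0$. Outside a set of measure at most $\eps R^n$,
\begin{equation}\label{line1}
F_1(u)\leq C_\eps R^{-b}N(2R)^2\nu(R)\quad\text{in }B_R^+.
\end{equation}
If moreover $N(2R)\leq\Lambda N(R)$, then
\begin{equation}\label{line2}
F_1\big(N(R)/2\big)\leq C_\Lambda R^{-b}N(R)^2\nu(R).
\end{equation}
\end{lem}

\begin{proof}
Let $v=u_R$ and $\sigma=R^b|x|^af(v)$. For $0<|x'|<1$ let
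\[
L(x')=\sup_t|\partial_nv(x',t)|,\qquad J(x')=\int t\,\sigma(x',t)\,dt,
\]
where $t$ runs over the values with $(x',t)\in B_1^+$. Clearly $\int J\leq\nu(R)$. By Lemma \ref{local}(ii) and \eqref{G2},
\[
L(x')\leq CN(2R)+C\int_{B_{3/2}^+}\frac{y_n\sigma(y)}{|x'-y'|^2}\,dy.
\]
Since $n-1>2$, it follows that $\int L\leq CN(2R)$. As $v(x',t)\leq L(x')t$,
\[
F_1(v(x))=\int_0^{x_n}vf(v)\,\partial_nv\,dt\leq R^{-b}\max\{1,|x'|^{-a}\}L(x')^2J(x').
\]
Discarding small $|x'|$ and applying Chebyshev's inequality to $L$ and $J$ proves \eqref{line1}. If $N(2R)\leq\Lambda N(R)$, then \eqref{RH} and \eqref{PZ} show that $u\geq N(R)/2$ on a subset of $B_R^+$ of measure at least $c_\Lambda R^n$. This gives \eqref{line2}.
\end{proof}

\section{Equivalence between PDE and IE, and growth estimates}

For $d\geq1$ put
\[
\tau_d(R)=\int_{\Rp}\frac{y_n}{(R+|y|)^{d+1}}\,d\mu.
\]
We say that a solution has property $(P_d)$ if
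\[
N(2R)\leq CN(R)\quad\text{and}\quad cR^d\tau_d(R)\leq N(R)\leq CR^d\qquad\text{for all }R\geq1.
\]
Note that $N(R)\leq2^nN(2R)$ always holds.

\begin{prop}\label{equiv}
A nonnegative $u\in C(\overline{\Rp})$ satisfies \eqref{IE} for some $\ell\geq0$ if and only if it is a solution of \eqref{PDE} with $N(R)=O(R)$ as $R\to\infty$. Every superharmonic solution satisfies these conditions. They imply $(P_1)$ and, for $x\in\Rp$, $\xi\in\partial\Rp$ and $t>0$,
\begin{gather}
u(x)\geq cx_n\big(\ell+\tau_1(|x|)\big),\label{low}\\
N(B_t(\xi))\leq Ct\left(\ell+\int_{\Rp}\frac{y_n\,d\mu}{(t+|y-\xi|)^2}\right).\label{up}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{G1}, the mean of $|G(\cdot,y)|$ over $B_t(\xi)$ is at most $Cty_n(t+|y-\xi|)^{-2}$. So \eqref{IE} implies \eqref{up}, and the lower bound in \eqref{G1} gives \eqref{low}. In particular $\tau_1$ is finite and $N(R)$ is comparable to $R(\ell+\tau_1(R))$. As $\tau_1$ is nonincreasing, $(P_1)$ follows. By Fubini's theorem $u$ is a solution.

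Conversely, let $u$ be a solution with $N(R)=O(R)$. Take a radially nonincreasing $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Since $\Delta^{\frac n2}(x_n|x|^{-2})=0$ for $x\neq0$, testing with $x_n|x|^{-2}(\chi(x/R)-\chi(x))$ yields
\[
\int_{2<|y|<R}\frac{y_n}{|y|^2}\,d\mu\leq C+CR^{-1}N(2R)\leq C.
\]
Hence $w=\int G(\cdot,y)\,d\mu(y)$ is continuous, and the mean of $|w|$ over $B_R$ is at most $CR\tau_1(R)=o(R)$. The function $u-w$ is odd and polyharmonic in $\R^n$, and the means of $|u-w|$ are $O(R)$. By interior estimates $u-w=\ell x_n$, and $u\geq0$ forces $\ell\geq0$.

Finally, let $u$ be a superharmonic solution, and let $h$ be harmonic in $B_R$ with $h=u$ on $\partial B_R$. Then $u\geq h$ in $B_R^+$, and $r^{-n-1}\int_{\partial B_r}x_nh$ does not depend on $r$. So $r^{-n-1}\int_{\partial B_r}x_nu$ is nonincreasing, and \eqref{nu} gives $N(R)=O(R)$.
\end{proof}

\begin{prop}\label{growth}
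If $n\equiv2\pmod4$, then every solution has property $(P_{n-1})$.
\end{prop}

\begin{proof}
Let $T>R$, let $\chi$ be as above, and put
\[
\psi(x)=\big(1-\chi(2x/R)\big)\,x_n|x|^{-n}\big(1-|x|^2/T^2\big)_+^{n-1}.
\]
From $\Delta(x_n|x|^s)=s(s+n)x_n|x|^{s-2}$ we see that $\Delta^{\frac n2}$ annihilates $x_n|x|^{2j-n}$ away from $0$, for $0\leq j\leq n-1$. The function $\psi$ is $C^{n-2}$ across $\partial B_T$. Computing the jump of $\partial_r^{n-1}\psi$ and using that $\frac n2$ is odd, we get
\[
(-\Delta)^{\frac n2}\psi=-2^{n-1}(n-1)!\,T^{1-2n}x_n\,dS|_{\partial B_T}+O(R^{1-2n})\mathbf 1_{B_R}.
\]
Since $u$ is continuous, mollification allows us to test with $\psi$. Therefore
\[
\int\psi\,d\mu+T^{1-2n}\int_{\partial B_T}x_nu\,dS\leq CR^{1-n}N(R),
\]
and both terms on the left are nonnegative. The bound on the second term and \eqref{nu} give $N(T)\leq C(T/R)^{n-1}N(R)$ for $T\geq R$. Letting $T\to\infty$ in the first term gives $\int_{|y|>R}y_n|y|^{-n}d\mu\leq CR^{1-n}N(R)$. The remaining part of $\tau_{n-1}(R)$ is at most $R^{1-n}\nu(R)\leq CR^{1-n}N(R)$.
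\end{proof}

\section{Solutions with bounded means}

\begin{prop}\label{bounded}
If \eqref{PDE} has a nontrivial solution with $\sup_RN(R)<\infty$, then $n=2$ and $f(s_0)=0<F(s_0)$ for some $s_0>0$.
\end{prop}

\begin{proof}
By Proposition \ref{equiv}, $u$ satisfies \eqref{IE}, necessarily with $\ell=0$. Thus $\mu\neq0$, $u>0$ in $\Rp$ and $F(u)\not\equiv0$. With $d\mu_R=R^b|y|^af(u_R)\,dy$ we have $u_R=\int G(\cdot,y)\,d\mu_R(y)$ and
\begin{equation}\label{mass}
\int_{\Rp}\frac{y_n\,d\mu_R}{(1+|y|)^2}=R\tau_1(R)\leq C,\qquad R\geq1.
\end{equation}
Let $X\in C_c^1(B_1;\R^n)$ with $X(0)=0$. By \eqref{G2} and $a>-n$, the function $|x|\int|\nabla_xG(x,y)|\,d\mu_R(y)$ is bounded in $B_1^+$ for each $R$. So we may integrate $\int X\cdot\nabla u_R\,d\mu_R$ by parts, with no boundary term since $F(0)=0$, and we may also symmetrize it. This gives
\begin{equation}\label{poh}
-R^b\int_{\Rp}F(u_R)\dv(|x|^aX)=\kappa\iint\frac{x_ny_n}{|\bar x-y|^2}Q_X(x,y)\,d\mu_R(x)\,d\mu_R(y),
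\end{equation}
where, by differentiating $G=\frac\kappa2\ln\big(1+\frac{4x_ny_n}{|x-y|^2}\big)$,
\[
Q_X(x,y)=\frac{X_n(x)}{x_n}+\frac{X_n(y)}{y_n}-2\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]

\emph{Step 1. A monotonicity formula.} Take a smooth nonincreasing $\eta$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $X=\eta(|x|)x$,
\[
Q_X=-\frac{(\eta(|x|)-\eta(|y|))(|x|^2-|y|^2)}{|x-y|^2}\geq0.
\]
Hence $E(R)=\int_{\Rp}|x|^a\eta(|x|)F(u_R)$ satisfies
\[
RE'(R)=-bE(R)+\int_{\Rp}|x|^{a+1}|\eta'(|x|)|F(u_R)\geq0.
\]
So $E$ is nondecreasing, and it is positive for large $R$. Writing $\mathcal A=\{x\in\Rp\,|\,\frac14\leq|x|\leq\frac12\}$, the same inequality yields
\begin{equation}\label{ann}
\int_{\mathcal A}F(u_R)\geq cE(R)\geq c\qquad\text{for large }R.
\end{equation}

\emph{Step 2. The boundary layer.} Choose nonnegative $\chi_1\in C_c^\infty(\{0<|x'|<\frac34\})$ and $\chi_2\in C_c^\infty((-\frac14,\frac14))$, equal to $1$ on $\{\frac18\leq|x'|\leq\frac12\}$ and on $[0,\frac18]$, respectively. Put
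\[
\zeta=|x|^{-a/3}e^{x_n/3}\chi_1(x')\chi_2(x_n),\qquad X=\zeta^3e_n,\qquad K=\overline{B_1}\cap\{x_n\geq\tfrac18\}.
\]
Then $\dv(|x|^aX)\geq\mathbf 1_{\mathcal A}-C\mathbf 1_K$ in $\Rp$. With $Z=\max\{\zeta(x),\zeta(y)\}\leq C$, Young's inequality gives
\[
Q_X\geq\frac{Z^3}{|\bar x-y|}-CZ^2\geq-C\min\{1,|\bar x-y|^2\}.
\]
Moreover $Q_X=0$ unless $x$ or $y$ lies in $B_1$. So the kernel in \eqref{poh} is at least $-Cx_ny_n(1+|x|)^{-2}(1+|y|)^{-2}$. From \eqref{mass}, \eqref{poh} and \eqref{ann} we obtain
\begin{equation}\label{int}
c\leq\int_{\mathcal A}F(u_R)\leq C\int_KF(u_R)+CR^{-b}\qquad\text{for large }R.
\end{equation}

\emph{Step 3. Conclusion.} Cover $K$ by finitely many balls of radius $\frac1{64}$ centered in $K$. By \eqref{int}, for large $R$ we have $g(Rz,\frac R{32})\geq c$ for some $z\in K$. By \eqref{D}, $D(Rz,\frac R{32})\leq CR^{-b}$ for all $z$ in the convex set $K$. Hence \eqref{dg} gives $g(\frac R2e_n,\frac R{32})\geq2c_0$ for some $c_0>0$ and all large $R$. Let $B=B_{1/64}(\frac12e_n)$. By \eqref{weak},
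\begin{equation}\label{meas}
|\{x\in B\,|\,F(u_R(x))<c_0\}|\to0\qquad\text{as }R\to\infty.
\end{equation}

Suppose $n\geq4$, and let $s_1$ be the first point at which $F=c_0$. By \eqref{meas}, $F_1(u_R)\geq F_1(s_1)>0$ on more than half of $B$ for large $R$. By \eqref{line1} and \eqref{nu}, $F_1(u_R)\leq CR^{-b}$ on half of $B$. This is a contradiction, so $n=2$.

By \eqref{mass}, $\int_B(u_R+R^bf(u_R))\leq C$. Chebyshev's inequality and \eqref{meas} give, for large $R$, a value $s_R\leq C$ with $f(s_R)\leq CR^{-b}$ and $F(s_R)\geq c_0$. Any limit point of $s_R$ can serve as $s_0$.
\end{proof}

\section{The proof of Theorem \ref{thmK}}

Assume \eqref{K} and let $u$ be a solution. By Proposition \ref{bounded}, the first assertion follows once $N(R)$ is shown to be bounded. Suppose that it is not.

\emph{Step 1. Choice of scales.} For large $k$ let $t_k=(4^k/F(2^{k-1}))^{1/n}$. As $F$ is nondecreasing, \eqref{K} implies $\sum t_k<\infty$. Choose $\lambda_k\to\infty$ with $\sum\lambda_kt_k<\infty$, and put $\eps_k=\sum_{j\geq k}2^{k-j}\lambda_jt_j$. Then
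\begin{equation}\label{eps}
\sum\eps_k<\infty,\qquad\eps_{k+1}\leq2\eps_k,\qquad\eps_k/t_k\to\infty.
\end{equation}
Define
\[
R_k=\min\big\{|z|\ \big|\ |z|\geq1,\ N(B_{\eps_k|z|}(z))\geq2^k\big\}.
\]
This closed set is nonempty, since otherwise Besicovitch's covering theorem would bound $N(R)$. Since $u$ is locally bounded, $R_k\to\infty$. Since $\prod(1+6\eps_k)<\infty$, there are arbitrarily large $k$ with
\[
R:=(1+6\eps_k)R_k<R_{k+1}.
\]
Fix such a $k$. The constants below do not depend on it. If $B\subset B_R$ is a ball of radius $\rho$, cover $B\setminus B_1$ with bounded overlap by balls $B_{\eps_{k+1}|y|}(y)$, $y\in B\setminus B_1$. Each has mean less than $2^{k+1}$, so
\begin{equation}\label{cover}
N(B)\leq C2^k\Big(1+\frac{\eps_k}\rho\sup_{y\in B}|y|\Big)^n.
\end{equation}

\emph{Step 2. A ball on which $F(u)$ is large.} Let $r=\eps_kR_k$, and choose $z$ with $|z|=R_k$, $z_n\geq0$ and $N(B_r(z))\geq2^k$. Apply \eqref{RH} to $B_r(z)$ if $z_n\geq2r$, and to $B_{3r}((z',0))$ otherwise. With \eqref{cover} this gives $\int_{B_r(z)}|u|^{3/2}\leq C2^{3k/2}r^n$. By \eqref{PZ} and oddness, $u\geq2^{k-1}$ on a subset of $B_r(z)\cap\Rp$ of measure at least $cr^n$. For a small constant $\delta\in(0,1)$, at least half of this set lies in $\{x_n\geq4\delta r\}$. Covering that part by balls of radius $\delta r/2$ centered in it, we find $z^*\in B_r(z)$ with $z_n^*\geq4\delta r$ and
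\begin{equation}\label{big}
g(z^*,\delta r)\geq cF(2^{k-1}).
\end{equation}

\emph{Step 3. Comparison with a fixed ball.} Let $(z(t),\rho(t))$, $0\leq t\leq1$, be the segment from $(z^*,\delta r)$ to $(\frac R2e_n,\frac R8)$. By convexity, $z_n(t)\geq4\rho(t)$ and $B_{2\rho(t)}(z(t))\subset B_R$. For large $k$ we also have $\frac R4\leq|z(t)|\leq R$ and $\rho'\geq\frac R{16}$. From \eqref{dg}, \eqref{D} and \eqref{cover},
\[
\left|g(z^*,\delta r)-g(\tfrac R2e_n,\tfrac R8)\right|\leq C4^kR^{-a}\int_0^1\frac{R\,dt}{\rho(t)^{n+1}}\leq C4^k\eps_k^{-n}R^{-b}\leq C4^k\eps_k^{-n}.
\]
Along the path $(\frac\rho2e_n,\frac\rho8)$, $1\leq\rho\leq R$, the same three estimates give
\[
\left|g(\tfrac R2e_n,\tfrac R8)-g(\tfrac12e_n,\tfrac18)\right|\leq C4^k\int_1^\infty\rho^{-b-1}d\rho\leq C4^k.
\]
With \eqref{big} we arrive at $F(2^{k-1})\leq C4^k\eps_k^{-n}$, that is, $\eps_k\leq Ct_k$. This contradicts \eqref{eps} and proves the first assertion.

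\emph{Step 4. The converse.} This is a classical ODE fact (cf. \cite{KK}), and we include a proof. Let $4\mid n$, $a=0$ and let $f$ be nondecreasing. Take a solution of
\[
U^{(n)}=f(U_+),\qquad U(0)=\cdots=U^{(n-2)}(0)=0,\quad U^{(n-1)}(0)=1,
\]
on a maximal interval $[0,T)$. It is positive and increasing on $(0,T)$. If $T=\infty$, then $U(x_n)$ solves \eqref{PDE}. If $T<\infty$, then $U(t)\to\infty$ as $t\to T$. Interpolation on $[t-h,t]$ gives
\[
U'(t)\leq C\big(h^{-1}U(t)+h^{n-1}f(U(t))\big),\qquad0<h\leq T/2\leq t<T.
\]
Taking $h=\min\{T/2,(U/f(U))^{1/n}\}$ and integrating, we get $\int^\infty\min\{1,(s/f(s))^{1/n}\}\frac{ds}s<\infty$. By monotonicity this forces $s/f(s)\to0$, so the minimum may be dropped. As $F(2s)\geq sf(s)$, \eqref{K} follows. Theorem \ref{thmK} is proved.

\section{Nonexistence in Theorems \ref{thmodd}, \ref{thm2} and \ref{thmIE}}

Let $u$ be a nontrivial solution. In view of Proposition \ref{bounded}, we assume throughout this section that $N(R)$ is unbounded. Write $N_j=N(2^j)$ and $\nu_j=\nu(2^j)$, $j\geq0$.

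\begin{lem}\label{sum}
If $u$ has property $(P_d)$ and $\beta=b/d$, then $\sum_j2^{-jb}N_j^{\beta-1}\nu_j<\infty$.
\end{lem}

\begin{proof}
Let $m_j=\tau_d(2^j)$. Restricting the integrals to $B^+_{2^{j+1}}$, we see that $m_j-m_{j+1}\geq c2^{-jd}\nu_j$. So the $j$-th term is at most $C(2^{-jd}N_j)^{\beta-1}(m_j-m_{j+1})$, where $cm_j\leq2^{-jd}N_j\leq C$. If $\beta\geq1$, the sum is at most $Cm_0$. If $\beta<1$, it is at most $C\int_0^{m_0}t^{\beta-1}dt$.
\end{proof}

\subsection{The case $n\geq4$}

Suppose that $(P_d)$ holds. By \eqref{line2} and Lemma \ref{sum}, $\sum_jN_j^{\beta-3}F_1(N_j/2)<\infty$. The sequence $N_j$ is unbounded and $N_{j+1}\leq CN_j$, so the intervals $[N_j/(2C),N_j/2]$ cover a half-line. Therefore
\begin{equation}\label{Id}
\int_1^\infty s^{\frac bd-4}F_1(s)\,ds<\infty.
\end{equation}
Since $f\not\equiv0$, Fubini's theorem shows that \eqref{Id} is equivalent to
\[
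b<3d\qquad\text{and}\qquad\int_1^\infty s^{\frac bd-2}f(s)\,ds<\infty.
\]
Propositions \ref{growth} and \ref{equiv} now give the necessity in Theorem \ref{thmodd} (with $d=n-1$) and in Theorem \ref{thmIE}(i) (with $d=1$).

Next suppose $N(R)=o(R^{b/3})$. Start from a radius at which $N$ is large, and multiply it by $4$ until $N(4R)\leq4^bN(R)$. The growth bound makes this process stop, and $N$ increases along it. We obtain a sequence of radii with $N(R)\to\infty$ on which, by \eqref{line2} and \eqref{nu},
\[
F_1(N(R)/2)\leq CR^{-b}N(R)^3\to0.
\]
This contradicts $f\not\equiv0$ and proves Theorem \ref{thmIE}(ii).

\subsection{The case $n=2$}

Now $u$ is superharmonic, so Proposition \ref{equiv} applies. Put $\gamma(R)=g(Re_2,\frac R4)$. For $R\geq1$, \eqref{low}, \eqref{up} and \eqref{dg} give
\begin{equation}\label{gam}
\begin{gathered}
u\geq cN(R)\quad\text{in }B_{R/4}(Re_2),\\
R|\gamma'(R)|+D(Re_2,\tfrac R4)\leq CR^{-b}N(R)\nu(R).
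\end{gathered}
\end{equation}

\emph{Case 1: $a\leq0$.} By \eqref{gam}, \eqref{weak} and Chebyshev's inequality, $u$ takes values $s_j$ with
\[
cN_j\leq s_j\leq CN_j,\qquad|F(s_j)-\gamma(2^j)|\leq C2^{-jb}N_j\nu_j.
\]
Hence $|F(s_j)-F(s_{j-1})|\leq C2^{-jb}N_j\nu_j$. The intervals with endpoints $s_{j-1},s_j$ cover a half-line, so Lemma \ref{sum} yields
\[
\int^\infty s^{b-2}f(s)\,ds\leq C\sum_jN_j^{b-2}|F(s_j)-F(s_{j-1})|<\infty.
\]
This is condition (ii) of Theorem \ref{thm2}.

\emph{Case 2: $a>0$.} Since $\tau_1(1)<\infty$, we have $\int_1^\infty R^{-2}\nu(R)\,dR<\infty$. By \eqref{gam}, $|\gamma'(R)|\leq CR^{-a-2}\nu(R)$, so $\gamma$ has a finite limit. As $F(cN(R))\leq\gamma(R)\leq F(\infty)$, this limit is $F(\infty)$. Put $e(R)=F(\infty)-\gamma(R)$. By Fubini's theorem,
\begin{equation}\label{e}
\int_1^\infty\big(\nu(R)+R^{a+1}e(R)\big)\frac{dR}{R^2}<\infty.
\end{equation}

Fix $R\geq1$ and write $\nu=\nu(R)$. Let $\lambda$ be the projection of the measure $y_2\mu|_{B_{2R}^+}$ onto the $y_1$-axis. Its mass is $R\nu$. Its Hardy-Littlewood maximal function satisfies $|\{M\lambda>s\}|\leq CR\nu/s$, and $t\int(t+|y_1-\xi_1|)^{-2}d\lambda(y_1)\leq CM\lambda(\xi_1)$ for all $t>0$ (see \cite{S}). For $\xi=(\xi_1,0)$ let
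\[
\mathcal C_\xi=\{y\in B_{2R}^+\,|\,|y_1-\xi_1|<y_2\},\qquad\text{so that}\quad\int\mu(\mathcal C_\xi)\,d\xi_1=2R\nu.
\]
We can therefore choose $\xi_1\in(\frac R2,R)$ with $M\lambda(\xi_1)+\mu(\mathcal C_\xi)\leq C\nu$. By \eqref{up}, $N(B_{2t}(\xi))\leq C(t+\nu)$ for all $t>0$.

Assume $\nu<\frac R2$. For $\nu<t\leq\frac R2$ put $z_t=\xi+te_2$ and $e_t=F(\infty)-g(z_t,\frac t4)$, which is an average of $\mathcal F(u)$. Since $N(B_{t/2}(z_t))\leq Ct$, Chebyshev's inequality and \eqref{dg} give, for some $C_1\geq2$,
\[
\mathcal F(C_1t)\leq2e_t,\qquad|\partial_te_t|\leq CR^{-a}t^{-2}\mu(B_{3t/8}(z_t)).
\]
Applying \eqref{dg} on the segment from $(z_{R/2},\frac R8)$ to $(Re_2,\frac R4)$, we also get $e_{R/2}\leq e(R)+CR^{-a-1}\nu$. The balls $B_{3t/8}(z_t)$ lie in $\mathcal C_\xi$, and they contain a point $y$ only if $t$ is comparable to $y_2$. Thus
\[
\int_\nu^{R/2}e_t\,dt\leq Re_{R/2}+\int_\nu^{R/2}t|\partial_te_t|\,dt\leq Re(R)+CR^{-a}\nu.
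\]
Substituting $s=C_1t$, we conclude that
\[
\int_0^R\min\{1,R^a\mathcal F(s)\}\,ds\leq C\nu(R)+CR^{a+1}e(R).
\]
This is trivially true if $\nu\geq\frac R2$. Together with \eqref{e}, it gives condition (iii) of Theorem \ref{thm2}.

\section{Existence in Theorems \ref{thmodd}, \ref{thm2} and \ref{thmIE}}

\subsection{The case $n\geq4$}

Let $d\in\{1,n-1\}$ and assume \eqref{Id}. We construct a positive solution with $u=O(|x|^d)$ at infinity. For $d=1$ it satisfies \eqref{IE} by Proposition \ref{equiv}, so this will complete the proofs of Theorems \ref{thmodd} and \ref{thmIE}. By scaling, it suffices to solve \eqref{PDE} with $\eps f$ in place of $f$ for one $\eps>0$.

Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $q=x_n\langle x\rangle^{d-1}$. This is a polynomial of degree less than $n$, and $\partial_nq\geq\langle x\rangle^{d-1}$. Let $\mathcal K$ be the set of $u\in C(\overline{\Rp})$ such that
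\[
\tfrac12q\leq u\leq2q+1,\qquad u-\tfrac12q\text{ is nondecreasing in }x_n\text{ outside }B_1.
\]
It is convex and closed under locally uniform convergence. Let $P(\cdot,y)$ be the Taylor polynomial of degree $d-1$ of $G(\cdot,y)$ at $0$. It is odd in $x_n$. For $u\in\mathcal K$ define $\mathcal Tu=q+\eps(v_0+v_1)$, where
\[
v_0=\int_{B_1^+}G(\cdot,y)\,d\mu(y),\qquad v_1=\int_{|y|>1}(G-P)(\cdot,y)\,d\mu(y).
\]
The following estimates are uniform in $u\in\mathcal K$. In $B_1^+$ the density of $\mu$ is at most $C|y|^a$, which is in $L^s(B_1)$ for some $s>1$. So the functions $v_0$ are equicontinuous, $0\leq v_0\leq C$, and $|\nabla v_0|\leq C$ outside $B_1$.

For $|x|\leq|y|/2$ we have $|\nabla_x^jG|\leq C_jy_n|y|^{-j-1}$. Using Taylor's formula in this region and \eqref{G2} elsewhere, we get
\begin{equation}\label{ker}
|\nabla_x(G-P)|\leq C|x|^{d-1}\frac{y_n}{|y|^{d+1}}+\frac{Cy_n}{|x'-y'|^2}\mathbf 1_{\{|x|/2<|y|<2|x|\}}.
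\end{equation}
Let $R>\frac12$, and let $I$ be the part of a vertical line in $\{y\in\Rp\,|\,\max\{1,\frac R2\}<|y|<2R\}$. On $I$ we have $u\leq CR^d$, $y_n\leq CR^{1-d}u$, and $dy_n\leq CR^{1-d}du$ as Stieltjes measures. Hence
\[
\int_Iy_nf(u)\,dy_n\leq CR^{2-2d}F_1(CR^d).
\]
Put $\Theta(R)=R^{b-3d}F_1(CR^d)$. By \eqref{Id}, $\Theta$ is bounded on $(\frac12,\infty)$ and $\sum_{j\geq0}\Theta(2^j)<\infty$. Integrate over $y'$, using $n\geq4$. For $|x|=R$, the integrals over the above annulus satisfy
\[
\int\frac{y_n\,d\mu}{|y|^{d+1}}\leq C\Theta(R),\qquad\int\frac{y_n\,d\mu}{|x'-y'|^2}\leq CR^{d-1}\Theta(R).
\]
By \eqref{ker}, $|\nabla v_1|\leq C\langle x\rangle^{d-1}$. Since $v_1=0$ on $\partial\Rp$, also $|v_1|\leq Cq$.

Consequently, for small $\eps$, $\mathcal T$ maps $\mathcal K$ into a relatively compact subset of $\mathcal K$. It is continuous, because the tails of $\int y_n|y|^{-d-1}d\mu$ are uniformly small. The Schauder-Tychonoff theorem gives a fixed point, which is the required solution.

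\subsection{The case $n=2$}

We use sub- and supersolutions, for which continuity of $f$ is enough. Let $0\leq\underline u\leq\overline u$ be a subsolution and a supersolution, continuous up to the boundary, with $\underline u=0$ on $\partial\R^2_+$. Truncate the argument of $f$ to $[\underline u(x),\overline u(x)]$, and solve in $B_R^+$ with boundary values $\underline u$ by Schauder's theorem. By the maximum principle the solution lies between $\underline u$ and $\overline u$. Since $|x|^a\in L^s_{loc}$ for some $s>1$, a subsequence converges as $R\to\infty$ to a solution $u\geq\underline u$ of \eqref{PDE}. It remains to find such a pair with $\underline u\not\equiv0$ in each case of Theorem \ref{thm2}.

\emph{(i)} We argue as in \cite{CS}. Take $\overline u=s_0$. Minimize the energy of $-\Delta w=|x|^af(\min\{w_+,s_0\})$ over $H_0^1(B_R(2Re_2))$. A cutoff of the constant $s_0$ has energy at most $C-cR^b$, so the minimizer is nonzero for large $R$. It takes values in $[0,s_0]$, and its extension by zero serves as $\underline u$.

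\emph{(ii)} Take $\underline u=x_2$. Let $\zeta=x_2+ix_1$ and $\phi=\operatorname{Re}(1+\zeta+\zeta^{b/2})$. This function is harmonic and $1+x_2\leq\phi\leq2(1+|x|)$. As $\operatorname{Re}\zeta^{a/2}\geq0$, we have $|\nabla\phi|^2\geq1+\frac{b^2}4|x|^a$. Hence $|x|^a\leq C\phi^a|\nabla\phi|^2$. For $A>0$ define $U$ on $[1,\infty)$ by
\[
U(1)=1,\qquad U'=H(U),\qquad H(s)=\Big(1+2A\int_s^\infty t^af(t)\,dt\Big)^{\frac12}.
\]
Then $t\leq U(t)\leq H(1)t$ and $U''=-AU^af(U)$. So $\overline u=U(\phi)\geq x_2$ satisfies
\[
-\Delta\overline u\geq cAH(1)^a|x|^af(\overline u).
\]
Since $H(1)\leq C(1+A)^{1/2}$ and $a>-2$, it is a supersolution for large $A$.

\emph{(iii)} Again take $\underline u=x_2$. Condition (iii) forces $\mathcal F$ to be finite. Put
\[
\omega(r,s)=\min\{1,r^a\mathcal F(s)\},\qquad\delta(r)=\frac1r\int_0^r\omega(r,s)\,ds.
\]
The values of $\delta$ on an interval $[r,2r]$ are comparable, so (iii) says that $\sum_{j\geq0}\delta(2^j)<\infty$. Define
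\[
\Psi(r,s)=\int_0^s\big(1+8r^a\mathcal F(t)\big)^{-\frac12}dt.
\]
Direct differentiation gives, for $0\leq s\leq3r$,
\begin{equation}\label{Psi}
\begin{gathered}
\Psi_{ss}=4r^af(s)\Psi_s^3,\qquad r|\Psi_{rs}|\leq C\omega(r,s)\Psi_s,\\
|s-\Psi|+r|\Psi_r|+r^2|\Psi_{rr}|\leq Cr\delta(r).
\end{gathered}
\end{equation}
From now on $r=|x+\Lambda e_2|\geq\max\{|x|,\Lambda\}$. Let
\[
S(x)=\frac Ar\big(\omega(r,x_2)+\delta(r)\big),\qquad\phi(x)=x_2+\int_{\R^2_+}G(x,y)S(y)\,dy,
\]
where $A$ is chosen large first, and then $\Lambda$. On $\Omega_j=\R^2_+\cap\{2^j\leq r<2^{j+1}\}$ we have $S\leq CA2^{-j}$ and $\int_{\Omega_j}S\leq CA2^j\delta(2^j)$. So $\int_{\Omega_j}|x-y|^{-1}S(y)\,dy$ is at most $CA\delta(2^j)^{1/2}$ for every $j$, and at most $CA\delta(2^j)$ for all but four values of $j$. By \eqref{G2}, $|\nabla\phi-e_2|\leq\frac14$ for large $\Lambda$, and then $x_2\leq\phi\leq2x_2$. Since $S$ is locally Lipschitz, $\phi\in C^2(\R^2_+)$.

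Define $w$ by $\Psi(r,w)=\phi$. For large $\Lambda$, \eqref{Psi} gives $\Psi(r,3r)\geq2r\geq\phi$, so $x_2\leq\phi\leq w\leq3r$. It also shows that $V=\Psi_s\nabla w=\nabla\phi-\Psi_r\nabla r$ satisfies $\frac12\leq|V|\leq2$. Applying $\Delta$ to $\Psi(r,w)=\phi$, we find
\[
-\Psi_s\Delta w=4r^af(w)\Psi_s|V|^2+S+2\frac{\Psi_{rs}}{\Psi_s}\nabla r\cdot V+\Psi_{rr}+\frac{\Psi_r}r.
\]
By \eqref{Psi} and $\omega(r,w)\leq\omega(r,x_2)$, the last three terms are bounded in absolute value by $CS/A$, with $C$ depending only on $a$. For $A\geq C$ we get $-\Delta w\geq r^af(w)\geq|x|^af(w)$. Thus $\overline u=w$ is a supersolution, and Theorem \ref{thm2} is proved.

\subsection{Three examples}

Write $\theta=x/|x|$. If $Y_l$ is a spherical harmonic of degree $l$, then
\[
(-\Delta)^{\frac n2}\big(|x|^\gamma Y_l(\theta)\big)=\Pi_l(\gamma)|x|^{\gamma-n}Y_l(\theta),\qquad\Pi_l(\gamma)=\prod_{j=0}^{\frac n2-1}\big((l+2j)^2-\gamma^2\big).
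\]

\begin{rem}\label{lin}
Let $4\mid n$, $a>-n$ and $f(u)=u$. Put $c_0=1$ and $c_k=c_{k-1}/\Pi_1(n-1+kb)>0$. Then $u=\theta_n\sum_{k\geq0}c_k|x|^{n-1+kb}$ is a positive solution of \eqref{PDE}.
\end{rem}

\begin{rem}\label{res}
Let $4\mid n$, $a=1$ and $f\equiv1$. Then \eqref{K} fails, but \eqref{PDE} has no solution. Indeed, let $Y_1=\theta_n$, $Y_3=(n+2)\theta_n^3-3\theta_n$, and $U_l(t)=\int_{S^{n-1}_+}u(e^t\theta)Y_l\,d\theta$ for a solution $u$. Then
\[
\Pi_l\Big(\frac d{dt}\Big)U_l=e^{(n+1)t}\int_{S_+^{n-1}}Y_l,\qquad\int_{S_+^{n-1}}Y_3=\frac{1-n}{n+1}\int_{S_+^{n-1}}Y_1\neq0.
\]
The largest roots of $\Pi_1$ and $\Pi_3$ are $n-1$ and $n+1$. So $U_1=O(e^{(n+1)t})$ and $|U_3|\geq cte^{(n+1)t}$ for large $t$. This is impossible, since $u\geq0$ and $|Y_3|\leq CY_1$ on $S_+^{n-1}$.
\end{rem}

\begin{rem}\label{hom}
Let $f(u)=u^p$, $p>1$ and $1-n-p<a<-n$. Then \eqref{PDE} and \eqref{IE} have a positive solution. To see this, put $\gamma=-\frac{n+a}{p-1}\in(0,1)$. The kernel $\int_0^\infty G(\theta,t\theta')t^{\gamma-1}dt$ is symmetric, positive on the open hemisphere and continuous on its closure, because $G(\theta,t\theta')\leq\kappa\ln\frac{1+t}{|1-t|}$. The corresponding operator $\mathcal L:L^{\frac{p+1}p}\to L^{p+1}$ is compact. So $\int\varphi\,\mathcal L\varphi$ has a nonnegative maximizer on the unit sphere of $L^{\frac{p+1}p}$. By the Euler-Lagrange equation, a multiple $w$ of $\varphi^{1/p}$ satisfies $w=\mathcal L(w^p)$. Then $|x|^\gamma w(\theta)$ is continuous on $\overline{\Rp}$ and solves \eqref{IE} with $\ell=0$, hence also \eqref{PDE} in the sense of Definition \ref{def}.
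\end{rem}

\end{document}
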